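\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\rm e}}

\title{Very long excursions of arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_x$ be the first time at which a real random walk started from $x\geq 0$ is negative. We prove that $\P(\tau_x=n)/\P(\tau_0=n)$ and $\P(\tau_0=n+1)/\P(\tau_0=n)$ converge as $n\to\infty$, and we identify the limits. The step distribution is only required to be aperiodic or non-lattice and to charge both half-lines: there is no condition on its moments, on its tails or on its drift. As a consequence, the walk conditioned on $\{\tau_x=n\}$ always has a local limit. Three regimes occur, and in one of them the limit jumps to $+\infty$ at a finite time. We also show that the ladder epoch need not be locally subexponential, even for an oscillating walk.
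\end{abstract}

\maketitle

\section{Introduction}

Let $(S_n,n\geq 0)$ be a real random walk with $S_0=0$ and step distribution $\mu$. For $x\geq 0$, its first passage time below $-x$ is
\[
\tau_x=\inf\{n\geq 1;\ x+S_n<0\}.
\]
By the Markov property, the beginning of an excursion of prescribed length $n$ is governed by the ratios
\begin{equation}\label{eq:ratio}
\frac{\P(\tau_x=n-k)}{\P(\tau_0=n)},
\end{equation}
with $x$ and $k$ fixed and $n$ large. The ratio limit problem for first passage times asks for which walks these quantities converge.

For strongly aperiodic recurrent walks on $\Z$, a positive answer goes back to Kesten \cite{k63}. His later theorem \cite{k95} on killed Markov chains applies to bounded jumps. For real-valued steps, the known results come from exact asymptotics of $\P(\tau_x=n)$. These are due to Eppel \cite{ep} when the variance is finite, and to Vatutin and Wachtel \cite{vw} and Doney \cite{d12} in the domain of attraction of a stable law.

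More is known for the coarser event $\{\tau_x>n\}$. Bertoin and Doney \cite{bd94} proved that the conditioned walk converges as soon as $S$ does not drift to $-\infty$. Walks with a negative drift have been studied under Cram\'er-type conditions, or under regularity conditions on the right tail of $\mu$ or of an exponential tilt of $\mu$, see \cite{ig,du,d89,ke,bd94,bd96,ds}. To our knowledge, the problem was open for a general step distribution, for both kinds of conditioning.

One class of walks suggests that no hypothesis should be needed. If the steps belong to $\{-1,0,1,\ldots\}$, excursions encode Galton-Watson trees and the law of $\tau_x$ is given by the cycle lemma. These trees always have a local limit when conditioned on their size, see Janson \cite{ja}. There is no such formula once the walk can jump over the barrier.
\medskip

We solve the problem for every step distribution which charges both half-lines and is either non-lattice or aperiodic on $\Z$. Let $\lambda\in\R$ be the point where $s\mapsto\E[\e^{sS_1}]$ is minimal, and let $\rho$ be the minimum. (If the Laplace transform is finite only at $0$, then $\lambda=0$ and $\rho=1$.) We call \emph{tilted walk} the walk with step distribution $\rho^{-1}\e^{\lambda y}\mu(dy)$, and we denote by $V$ the renewal function of its strict descending ladder heights. Theorem \ref{th:main} states that
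\[
\lim_{n\to\infty}\frac{\P(\tau_x=n-k)}{\P(\tau_0=n)}=\rho^{-k}\,\e^{\lambda x}\,V(x)
\]
for all $k\in\Z$ and all $x\geq0$ (with $x$ an integer in the lattice case). Some aperiodicity is necessary, as the simple random walk shows. The theorem gives no rate of convergence, and it does not estimate $\P(\tau_0=n)$ itself.

The walk conditioned on $\{\tau_x=n\}$ then has a local limit, which depends on the long time behaviour of the tilted walk.
\begin{itemize}
\item In the \textbf{escape regime}, the tilted walk drifts to $+\infty$. The limit is this walk conditioned on the event, of positive probability, that it never becomes negative.
\item In the \textbf{oscillating regime}, the limit is the Doob transform by $V$ of the killed tilted walk, as in \cite{bd94}.
\item In the \textbf{condensation regime}, the tilted walk drifts to $-\infty$. The limit follows an excursion of this walk, biased by its length, and jumps to $+\infty$ at a uniformly chosen time.
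\end{itemize}
When $\tau_x$ is a.s.\ finite, conditioning on $\{\tau_x>n\}$ gives the same limit. This removes the assumptions on the tails in the negative drift case.

\begin{rem}
A classical route to \eqref{eq:ratio} is to split $\tau_x$ into ladder epochs and to use that their law is locally subexponential. This property fails in general, see Proposition \ref{prop:example}. We use two operations on paths instead. The first one inserts a few steps at a uniform time. It belongs to the tradition of the ratio theorems of Chung and Erd\H{o}s \cite{ce} and Stone \cite{st}, and of Kesten's pattern argument \cite{ksaw}. It is useful here only if the path stays far from the barrier. This is obtained from the second operation (Lemma \ref{lem:repulsion}), which cuts off a long initial piece ending near the barrier and grafts it elsewhere.
\end{rem}

Section \ref{sec:not} contains the notations and two facts on blocks of steps. The two operations are studied in Section \ref{sec:weight}, and the ratio limit theorem is proved in Section \ref{sec:ratio}. Section \ref{sec:local} describes the local limits (Propositions \ref{prop:regular} and \ref{prop:cond}). The counterexample to subexponentiality is built in Section \ref{sec:example}.

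\section{Notations}\label{sec:not}

\subsection{The step distribution}

Throughout the paper, $\mu$ is a probability measure on $\R$ which charges $(0,\infty)$ and $(-\infty,0)$, and which satisfies one of the following conditions.
\begin{itemize}
\item It is \emph{non-lattice}: it is not carried by any set $b+h\Z$ with $h>0$. We then set $\G=\R$.
\item It is \emph{aperiodic}: it is carried by $\Z$, and by no set $b+h\Z$ with $h\geq 2$. We then set $\G=\Z$.
\end{itemize}
In both cases, the differences of points of the support of $\mu$ generate a dense subgroup of $\G$. We write $\G_+=\G\cap[0,\infty)$.

The steps are denoted by $\xi_1,\xi_2,\ldots$ We fix $0<a<D$ such that $\mu$ charges $[a,D]$ and $[-D,-a]$. Steps in these two intervals are called \emph{up steps} and \emph{down steps}. The letters $c$ and $C$ stand for positive constants which do not depend on $n$.

\subsection{The tilted walk}

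The function $s\mapsto\E[\e^{s\xi_1}]\in(0,\infty]$ is lower semi-continuous, strictly convex where it is finite, and tends to infinity at $\pm\infty$. It therefore reaches its minimum $\rho\leq 1$ at a unique point $\lambda$. Let $\Q$ be the probability under which the steps are independent with distribution $\rho^{-1}\e^{\lambda y}\mu(dy)$. We write $\Q[Y]$ and $\Q[Y;A]$ for the expectations of $Y$ and $Y\ind_A$ under $\Q$. We have:
\begin{equation}\label{eq:tilt}
\inf_{s\in\R}\Q[\e^{s\xi_1}]=1\quad\text{and}\quad \Q[\e^{-\lambda\xi_1}]=1/\rho.
\end{equation}
The renewal function of the strict descending ladder heights is
\begin{equation}\label{eq:V}
V(x)=\sum_{j\geq 0}\Q\big(S_j\geq -x,\ S_j<S_i\text{ for all }i<j\big),\qquad x\geq 0.
\end{equation}
It is finite, and $V(0)=1$.

For $x\in\G_+$ and $n\geq 1$, we set:
\begin{equation}\label{eq:f}
f_n(x)=\Q\big[\e^{-\lambda(x+S_n)};\tau_x=n\big]=\rho^{-n}\e^{-\lambda x}\,\P(\tau_x=n),
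\qquad f_n=f_n(0).
\end{equation}
We also need a relaxed form of the event $\{\tau_0=n\}$. For $L\geq 1$, let
\[
R_n^L=\Big\{\min_{0\leq j<n}S_j\geq -L,\ S_n\leq L\Big\}
\quad\text{and}\quad
r_n^L=\Q\big[\e^{-\lambda S_n};R_n^L\big].
\]
Clearly,
\begin{equation}\label{eq:f<r}
f_n(x)\leq \e^{|\lambda|L}\,r_n^L\quad\text{for }x\in[0,L].
\end{equation}
On $R_n^L$ we have $\e^{-\lambda S_n}\leq \e^{|\lambda|L}(1+\e^{-\lambda\xi_n})$. Indeed, one uses $S_{n-1}\geq -L$ if $\lambda\geq0$, and $S_n\leq L$ if $\lambda<0$. So, by \eqref{eq:tilt}, every event $A$ determined by $\xi_1,\ldots,\xi_{n-1}$ satisfies:
\begin{equation}\label{eq:rare}
\Q\big[\e^{-\lambda S_n};R_n^L\cap A\big]\leq \e^{|\lambda|L}(1+1/\rho)\,\Q(A).
\end{equation}

\subsection{Blocks of steps}

A \emph{block} of length $k$ is a sequence of $k$ steps. For a Borel set $B\subset\R^k$ and $i\geq 0$, let $B_i$ be the event $\{(\xi_{i+1},\ldots,\xi_{i+k})\in B\}$. Events $B_i$ whose indices are congruent modulo $k$ are independent. Hoeffding's inequality thus gives, for $\varepsilon>0$ and every finite interval of integers $J$:
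\begin{equation}\label{eq:hoeff}
\Q\Big(\Big|\sum_{i\in J}\ind_{B_i}-|J|\,\Q(B_0)\Big|\geq\varepsilon|J|\Big)\leq C\e^{-c|J|},
\end{equation}
where $c$ and $C$ depend only on $k$ and $\varepsilon$.

\begin{lem}\label{lem:block}
Let $I$ be an open interval which meets $\G$. For all large enough $k$:
\[
\Q\big(S_k\in I,\ S_j\geq\min(0,S_k)\text{ for all }j\leq k\big)>0.
\]
\end{lem}

\begin{proof}
If the steps are sorted in decreasing order, then $j\mapsto S_j$ is concave and the second condition holds. It is thus enough to find $k$ points of the support of $\mu$ whose sum is in $I$.

Choose $u\in\G$ and $\delta>0$ with $(u-\delta,u+\delta)\subset I$, and two points $b<0<b'$ of the support. There are $d_1,\ldots,d_r$, in the group generated by the differences, such that every point of $\G\cap[0,b'-b]$ is at distance less than $\delta$ from one of them. Write $d_i=s_i-s_i'$, where $s_i$ and $s'_i$ are both sums of $m_i$ points of the support. Set $m=\sum_i m_i$ and $v=\sum_i s_i'$. Then each $v+d_i$ is a sum of $m$ points of the support.

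For large $k$, there is $j\in\{0,\ldots,k-m\}$ such that $u-v-jb'-(k-m-j)b$ belongs to $[0,b'-b]$. This point is in $\G$, so it is at distance less than $\delta$ from some $d_i$. Hence $v+d_i+jb'+(k-m-j)b\in I$.
\end{proof}

\section{The weight of long excursions}\label{sec:weight}

We first check that $f_n$ does not decay exponentially. Together with \eqref{eq:rare}, this will allow us to discard events of exponentially small probability.

\begin{lem}\label{lem:lower}
There is $k_0$ such that, for each $k\geq k_0$ and some $c_k>0$:
\begin{equation}\label{eq:up}
f_{n+k}\geq c_k f_n\quad\text{for all }n\geq 1.
\end{equation}
Furthermore, $\liminf_{n\to\infty}f_n^{1/n}\geq 1$.
\end{lem}

\begin{proof}
Consider a path with $\tau_0=n$. If $\G=\Z$, we put in front of it a block of length $k$ with sum $0$. If $\G=\R$, we set $\delta=a/2$ and distinguish two cases.
\begin{itemize}
\item If $S_n<-\delta$, we put in front a block of length $k$ with sum in $(0,\delta)$.
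\item If $-\delta\leq S_n<0$, we put in front a block of length $k-1$ with sum in $(\delta,2\delta)$. The path now ends in $(0,a)$, and we append a down step.
\end{itemize}
We require the partial sums of these blocks to be non-negative. By Lemma \ref{lem:block}, such blocks have positive probability for large $k$. In each case the new path satisfies $\tau_0=n+k$, and its endpoint has moved by a bounded amount. This proves \eqref{eq:up}. Writing $k$ as a sum of integers from $[k_0,2k_0)$, we get $\gamma\in(0,1)$ such that $f_{n+k}\geq\gamma^k f_n$ for all $k\geq k_0$.

Let $\varepsilon\in(0,1)$. In the rest of the proof, $C$ does not depend on $\varepsilon$, and $n$ is large. Cram\'er's theorem in $\R$ holds without any moment assumption \cite[Theorem 2.2.3]{dz}. By \eqref{eq:tilt}, its rate function vanishes at $0$, so that $\Q(|S_n|<\varepsilon n)\geq\e^{-\varepsilon n}$. Appending $\lceil\varepsilon n/a\rceil$ up steps, we obtain
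\[
\Q(0\leq S_{n'}\leq C\varepsilon n)\geq\e^{-C\varepsilon n},\qquad n'=n+\lceil\varepsilon n/a\rceil.
\]
If a sequence of steps has a non-negative sum, its cyclic shift which starts at a minimum of the partial sums has non-negative partial sums. We may therefore add the condition $\tau_0>n'$ at the cost of a factor $n'$.

We now append down steps until the path is negative. This takes at most $C\varepsilon n$ steps, and the path ends in $[-D,0)$. So there is $N\in[n,(1+C\varepsilon)n]$ with $f_N\geq\e^{-C\varepsilon n}$. Since $f_{N+k}\geq\gamma^kf_N$ for $k\geq k_0$, we deduce that $\liminf_n f_n^{1/n}\geq\e^{-C\varepsilon}$. Then let $\varepsilon$ go to $0$.
\end{proof}

Set $J_n=\Z\cap[n/4,n/3]$. Under $\Q(\cdot\,|B_i)$, the first $n+k$ steps are those of a path of length $n$, in which an independent block from $B$ has been inserted at time $i$. The next lemma says that this insertion is hardly visible if $i$ is uniform in $J_n$.

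\begin{lem}\label{lem:insert}
Let $L\geq1$ and let $B\subset\R^k$ be such that $\Q(B_0)>0$. Let $Y_n$ be a function of the first $n+k$ steps with $|Y_n|\leq\e^{-\lambda S_{n+k}}\ind_{R^L_{n+k}}$. For every $\varepsilon>0$ we have, for large $n$:
\[
\Big|\frac1{|J_n|}\sum_{i\in J_n}\Q[Y_n\,|\,B_i]-\Q[Y_n]\Big|\leq\varepsilon\,\Q[|Y_n|]+C\e^{-cn}.
\]
\end{lem}

\begin{proof}
The average is equal to $\Q[Y_nZ_n]$, where
\[
Z_n=\frac{1}{|J_n|\,\Q(B_0)}\sum_{i\in J_n}\ind_{B_i}\leq \frac1{\Q(B_0)}\cdot
\]
The event $\{|Z_n-1|>\varepsilon\}$ does not depend on the last step. Its probability is exponentially small by \eqref{eq:hoeff}, and we conclude with \eqref{eq:rare}.
\end{proof}

\begin{lem}\label{lem:harnack}
For all $L\geq 1$ and $i\in\Z$, we have $r^L_{n+i}=O(f_n)$. In particular, $f_{n+i}/f_n$ stays bounded away from $0$ and $\infty$ for large $n$.
\end{lem}

\begin{proof}
Put $\lceil L/a\rceil$ up steps in front of a path of $R_n^L$. The new path is non-negative, except perhaps at its endpoint, and this endpoint is bounded from above in terms of $L$. Appending a bounded number of down steps makes it negative. Hence $r_n^L\leq C\sum_{j=0}^{J}f_{n+j}$ for some $J$ which depends on $L$. By \eqref{eq:up}, for each large enough $k$:
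\begin{equation}\label{eq:r<f}
r_n^L=O(f_{n+k}).
\end{equation}

In the other direction, let $B$ be the set of blocks of length $k$ whose sum is in $(-1,1)$. It has positive probability for large $k$, by Lemma \ref{lem:block}. Set $Y_n=\e^{-\lambda S_{n+k}}\ind_{\{\tau_0=n+k\}}$. If $\tau_0=n+k$ and $B_i$ holds with $i\in J_n$, deleting this block leaves a path of $R^1_n$. So $\Q[Y_n|B_i]\leq\e^{|\lambda|}r^1_n$. Lemma \ref{lem:insert} with $\varepsilon=1/2$ gives $f_{n+k}\leq 2\e^{|\lambda|}r_n^1+C\e^{-cn}$. By Lemma \ref{lem:lower}, the last term is $o(f_{n+k})$. Thus, for each large enough $k$:
\begin{equation}\label{eq:f<r1}
f_{n+k}=O(r^1_n).
\end{equation}

Fix $k_1$ for which \eqref{eq:r<f} holds with $L=1$. For $k$ large enough, we apply in turn \eqref{eq:r<f}, \eqref{eq:f<r1} and \eqref{eq:r<f}:
\[
r^L_{n+i}\leq Cf_{n+i+k}\leq Cr^1_{n-k_1}\leq Cf_n.
\]
The last assertion follows from $f_{n+i}\leq r^1_{n+i}$, used for $i$ and for $-i$.
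\end{proof}

We come to the main estimate: after a bounded time, a long excursion does not return near the barrier during the first two thirds of its life.

\begin{lem}\label{lem:repulsion}
For every $L\geq 1$:
\[
\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \frac1{f_n}\,
\Q\Big[\e^{-\lambda S_n};\,R_n^L,\ \min_{M\leq j\leq 2n/3}S_j\leq L\Big]=0.
\]
\end{lem}

\begin{proof}
Fix $M\geq1$, take $n$ large, and denote the expectation by $w_n$. Say that a pair of times $(i,i')$ is \emph{long} if:
\begin{itemize}
\item $i'$ is the first time $j\geq i+M$ such that $S_j\leq S_i+L$;
\item $S_j\geq S_i-L$ for all $j\in[i,i']$.
\end{itemize}
This property depends only on $\xi_{i+1},\ldots,\xi_{i'}$, and each $i$ starts at most one long pair. Let $N_n$ be the number of long pairs with $0\leq i<n/4$ and $i'<n$.

\medskip\noindent\emph{Moving the initial piece.}
The event which defines $w_n$ is the disjoint union, over $t\in[M,2n/3]$, of the events $A_t=R_n^L\cap\{(0,t)\text{ is long}\}$. For $0\leq i<n/4$, exchange the block of the first $t$ steps with the block of the next $i$ steps. Notice that $i+t<n$. This permutation preserves $\Q$ and $S_n$.

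Suppose that $A_t$ holds, and let $S'$ be the new path. For $j\leq i$ we have $S'_j=S_{t+j}-S_t\geq-2L$. For $j\leq t$ we have $S'_{i+j}=S'_i+S_j\geq-3L$. From time $i+t$ on, the two paths agree. So $S'$ belongs to $R_n^{3L}$, and $(i,i+t)$ is long for $S'$. We get:
\[
\Q[\e^{-\lambda S_n};A_t]\leq\Q\big[\e^{-\lambda S_n};R_n^{3L},\ (i,i+t)\text{ is long}\big].
\]
Summing over $t$ and $i$ gives:
\begin{equation}\label{eq:move}
\frac n4\,w_n\leq\Q\big[\e^{-\lambda S_n}N_n;R_n^{3L}\big].
\end{equation}

\medskip\noindent\emph{Long pairs are scarce.}
We claim that there are numbers $\delta_M$, tending to $0$ as $M\to\infty$, such that for each $M$:
\begin{equation}\label{eq:scarce}
\Q(N_n>\delta_Mn)\leq C\e^{-cn}.
\end{equation}
Under $\Q$, either $\inf_jS_j=-\infty$ a.s., or $S_j\to+\infty$ a.s.

In the first case, we only use that the first time $i$ of a long pair satisfies $\min_{j\leq M}(S_{i+j}-S_i)\geq-L$. This event depends on a block of length $M$, and its probability tends to $0$ as $M\to\infty$. So \eqref{eq:scarce} follows from \eqref{eq:hoeff}.

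In the second case, let $1\leq K\leq M$. Call a time $i$ \emph{slow} if $S_{i+j}\leq S_i+2L$ for some $j\in[K,M]$. Call a time $i'\geq M$ \emph{low} if $S_{i'}-S_{i'-j}\leq 2L$ for all $j\leq M$. These events depend on blocks of length $M$. Their probabilities are at most, respectively,
\[
\alpha_K=\Q\Big(\inf_{j\geq K}S_j\leq 2L\Big)\quad\text{and}\quad
\beta_M=\Q\Big(\max_{j\leq M}S_j\leq 2L\Big),
\]
and both sequences tend to $0$. If $(i,i')$ is long, then $|S_{i'}-S_i|\leq L$ and $i'$ is low.

A given $i'$ is paired with at most $2K$ times which are not slow. Indeed, let $i_1$ and $i_2\geq i_1+K$ be two such times. Since $|S_{i_2}-S_{i_1}|\leq 2L$ and $i_1$ is not slow, we have $i_2>i_1+M$. As $i_2<i'$, the definition of a long pair gives $S_{i_2}>S_{i_1}+L$. All these heights lie in an interval of length $2L$. So no three of these times are pairwise at distance $K$ or more, which gives the bound. Consequently,
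\[
N_n\leq\sharp\{i<n/4;\ i\text{ slow}\}+2K\,\sharp\{i'<n;\ i'\text{ low}\}.
\]
By \eqref{eq:hoeff}, we get \eqref{eq:scarce} with $\delta_M=\alpha_K+2K\beta_M+1/M$. It remains to let $K=K(M)$ go to infinity slowly enough.

\medskip\noindent\emph{Conclusion.}
The variable $N_n$ is at most $n$ and does not depend on $\xi_n$. From \eqref{eq:move}, \eqref{eq:scarce} and \eqref{eq:rare}, we deduce that $w_n\leq4\delta_M\,r_n^{3L}+C\e^{-cn}$. Lemmas \ref{lem:lower} and \ref{lem:harnack} then give
\[
\limsup_{n\to\infty}\frac{w_n}{f_n}\leq 4\delta_M\limsup_{n\to\infty}\frac{r_n^{3L}}{f_n},
\]
where the last upper limit is finite and does not depend on $M$.
\end{proof}

\section{The ratio limit theorem}\label{sec:ratio}

\subsection{Moving the barrier for the second half of the path}

We equip the locally compact space
\[
E=(-\infty,+\infty]\times[-\infty,+\infty)
\]
with coordinates $(m,s)$. Every compact subset is contained in one of the compact sets $K_L=\{m\geq-L,\ s\leq L\}$. For a function $\Psi$ on $E$ and $v\in\R$, we set $\Psi_v(m,s)=\Psi(m+v,s+v)$. If $\Psi$ is continuous with compact support, then $v\mapsto\Psi_v$ is continuous for the uniform norm.

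Let $i\in\Z$ and let $n$ be large. With $\ell=\lfloor n/2\rfloor$ and $N=n+i$, we define:
\[
Y_{n,i}(\Psi)=\e^{-\lambda S_N}\,\Psi\Big(\min_{N-\ell\leq j<N}S_j,\ S_N\Big)\,\ind_{\{S_j\geq0\text{ for all }j<N-\ell\}}.
\]
The formula $\Pi_{n,i}(\Psi)=\Q[Y_{n,i}(\Psi)]/f_n$ defines a measure on $E$. By Lemma \ref{lem:harnack}:
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\Pi_{n,i}(K_L)\leq\limsup_{n\to\infty}r^L_{n+i}/f_n<\infty.
\end{equation}
For $u\in\G$, let $H_u=\{m\geq u>s\}$. The quantity $\Pi_{n,i}(H_u)$ is the normalized weight of excursions whose barrier is at level $0$ at first, and at level $u$ during the last $\ell$ steps. In particular:
\begin{equation}\label{eq:H0}
\Pi_{n,i}(H_0)=f_{n+i}/f_n.
\end{equation}

\begin{prop}\label{prop:shift}
For all $i\in\Z$ and $u\in\G$, we have $\lim_{n\to\infty}\e^{\lambda u}\,\Pi_{n,i}(H_u)=1$.
\end{prop}

\begin{proof}
By \eqref{eq:tight} and a diagonal argument, every subsequence has a further subsequence along which, for each $i\in\Z$, $\Pi_{n,i}$ converges vaguely to a Radon measure $\Pi_i$. It is enough to prove the result along such a subsequence.

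\medskip\noindent\emph{Inserting one step.}
Let $\Psi$ be continuous, supported in $K_L$, with $|\Psi|\leq1$. Let $B\subset[-b,b]$ be an interval charged by $\mu$, and set $N=n+i$. We apply Lemma \ref{lem:insert} to $Y_{n,i+1}(\Psi)$, with $k=1$ and with $N$ in place of $n$. Using Lemmas \ref{lem:lower} and \ref{lem:harnack} to bound the error, we get:
\begin{equation}\label{eq:ins}
\Pi_{n,i+1}(\Psi)=\frac1{f_n|J_N|}\sum_{p\in J_N}\Q\big[Y_{n,i+1}(\Psi)\,\big|\,\xi_{p+1}\in B\big]+o(1).
\end{equation}
Fix $p\in J_N$, and write $v=\xi_{p+1}$. The $N$ other steps form a path $\omega$, which is distributed according to $\Q$ and independent of $v$. The insertion takes place before the last $\ell$ steps of $\omega$. It therefore adds $v$ to both arguments of $\Psi$. We compare the two variables
\[
Y_{n,i+1}(\Psi)\quad\text{and}\quad\e^{-\lambda v}\,Y_{n,i}(\Psi_v)(\omega).
\]
Both vanish unless $\omega\in R_N^{L+b}$, and both are bounded in absolute value by $\e^{|\lambda|b}\e^{-\lambda S_N(\omega)}$. They are equal if $S_j(\omega)>b$ for all $j\in[p,N-\ell)$, since the two positivity conditions are then equivalent. For large $n$, this time interval is contained in $[N/4,2N/3]$. By Lemma \ref{lem:repulsion}, the expected difference is thus $o(f_n)$, uniformly in $p$. So \eqref{eq:ins} becomes:
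\[
\Pi_{n,i+1}(\Psi)=\Q\big[\e^{-\lambda\xi_1}\,\Pi_{n,i}(\Psi_{\xi_1})\,\big|\,\xi_1\in B\big]+o(1).
\]
We pass to the limit by dominated convergence, thanks to \eqref{eq:tight}. Then we let $B$ shrink to a point $v$ of the support of $\mu$. This gives:
\begin{equation}\label{eq:step}
\Pi_{i+1}(\Psi)=\e^{-\lambda v}\,\Pi_i(\Psi_v).
\end{equation}

\medskip\noindent\emph{Invariance.}
The left-hand side of \eqref{eq:step} does not depend on $v$. So the set of $v\in\R$ such that
\begin{equation}\label{eq:inv}
\Pi_i(\Psi)=\e^{-\lambda v}\,\Pi_i(\Psi_v)\quad\text{for all $\Psi$}
\end{equation}
contains the differences of points of the support. It is a closed subgroup of $\R$, so it contains $\G$. Since $\mu$ is carried by $\G$, \eqref{eq:step} now reads $\Pi_{i+1}=\Pi_i$. We call $\Pi$ this common measure. By \eqref{eq:inv} with $v=-u$:
\begin{equation}\label{eq:Hu}
\e^{\lambda u}\,\Pi(H_u)=\Pi(H_0)\quad\text{for all }u\in\G.
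\end{equation}

\medskip\noindent\emph{The boundary of $H_u$.}
The set $H_u$ is relatively compact. If $\G=\Z$, all our measures are carried by the closed set of points with integer or infinite coordinates, in which $H_u$ is both open and closed.

If $\G=\R$, the boundary of $H_u$ is the union of $\{m=u\geq s\}$ and $\{m\geq u=s\}$. As $u$ ranges over $[0,1]$, the sets $\{m=u\geq s\}$ are disjoint subsets of $K_1$. By \eqref{eq:inv}, their $\Pi$-measures are equal to $\e^{-\lambda u}$ times a constant. Since $\Pi(K_1)<\infty$, this constant is $0$, and these sets are negligible for every real $u$. The same argument applies to $\{m\geq u=s\}$.

In both cases, $\Pi_{n,i}(H_u)$ converges to $\Pi(H_u)$. Taking $i=0$ in \eqref{eq:H0} gives $\Pi(H_0)=1$, and \eqref{eq:Hu} ends the proof.
\end{proof}

\subsection{Convergence of the ratios}

\begin{theo}\label{th:main}
Let $\mu$ charge both open half-lines, and be non-lattice or aperiodic. Then $\P(\tau_0=n)>0$ for large $n$, and for all $x\in\G_+$ and $k\in\Z$:
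\[
\lim_{n\to\infty}\frac{\P(\tau_x=n-k)}{\P(\tau_0=n)}=\rho^{-k}\,\e^{\lambda x}\,V(x).
\]
If $\tau_0$ is a.s.\ finite, then $\P(\tau_x>n-k)/\P(\tau_0>n)$ has the same limit.
\end{theo}

\begin{proof}
Positivity comes from Lemma \ref{lem:lower}. By \eqref{eq:H0} and Proposition \ref{prop:shift}, we have $f_{n-k}/f_n\to1$. In view of \eqref{eq:f}, it remains to show that $f_n(x)/f_n\to V(x)$.

Let $\sigma$ be the first time at which $(S_j,\,0\leq j<n-\ell)$ reaches its minimum. For $j\geq0$, consider the measure on $\G_+$ defined by
\[
U_j(dy)=\Q\big(-S_j\in dy,\ S_j<S_i\text{ for all }i<j\big).
\]
On $\{\tau_x=n,\ \sigma=j\}$, the time $j$ is a strict descending ladder time (or $j=0$), and $y=-S_j$ belongs to $[0,x]$. The path seen from time $j$ has length $n-j$. It is non-negative before time $n-j-\ell$, then stays above $y-x$, and finally ends strictly below $y-x$. The Markov property gives:
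\[
\frac1{f_n}\,\Q\big[\e^{-\lambda(x+S_n)};\tau_x=n,\ \sigma=j\big]
=\int_{[0,x]}U_j(dy)\ \e^{\lambda(y-x)}\,\Pi_{n,-j}(H_{y-x}).
\]
By Proposition \ref{prop:shift}, \eqref{eq:tight} and dominated convergence, this tends to $U_j([0,x])$ for each fixed $j$.

Set $L=\max(1,x)$. On $\{\tau_x=n,\ \sigma\geq M\}$, the event $R_n^L$ holds, and $S_\sigma\leq0$ with $M\leq\sigma\leq 2n/3$. According to Lemma \ref{lem:repulsion}, the contribution of this event to $f_n(x)/f_n$ vanishes as $n\to\infty$ and then $M\to\infty$. We conclude, using \eqref{eq:V}, that
\[
\lim_{n\to\infty}\frac{f_n(x)}{f_n}=\sum_{j\geq0}U_j([0,x])=V(x).
\]
If $\tau_0$ is a.s.\ finite, so is $\tau_x$, and the last assertion follows by summation.
\end{proof}

\section{Local limits of long excursions}\label{sec:local}

Fix $x\in\G_+$ and $k\geq1$, and write $\mathbf S_k=(x+S_j,\,0\leq j\leq k)$. For $n$ large and $F$ bounded and measurable, the Markov property and \eqref{eq:f} give:
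\begin{equation}\label{eq:markov}
\E[F(\mathbf S_k)\,|\,\tau_x=n]=\Q\Big[F(\mathbf S_k)\,\frac{f_{n-k}(x+S_k)}{f_n(x)};\ \tau_x>k\Big].
\end{equation}
By Theorem \ref{th:main}, the ratio on the right-hand side converges pointwise to $V(x+S_k)/V(x)$.

\subsection{The escape and oscillating regimes}

Assume that the tilted walk does not drift to $-\infty$. It is classical, see \cite{bd94}, that $V$ is then harmonic for the killed walk:
\begin{equation}\label{eq:harm}
\Q[V(y+\xi_1);\,y+\xi_1\geq0]=V(y)\quad\text{for all }y\geq0.
\end{equation}
Let $X$ be the Markov chain on $\G_+$, started from $x$, with transition kernel
\[
\frac{V(z)}{V(y)}\,\Q(y+\xi_1\in dz),\qquad y,z\geq0.
\]
In the escape regime, $V(y)=\Q(\tau_y=\infty)/\Q(\tau_0=\infty)$. The chain $X$ is then the tilted walk conditioned on $\{\tau_x=\infty\}$.

\begin{prop}\label{prop:regular}
In the escape and oscillating regimes, the distribution of $\mathbf S_k$ under $\P(\cdot\,|\,\tau_x=n)$ converges in total variation to the distribution of $(X_j,\,0\leq j\leq k)$.
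\end{prop}

\begin{proof}
The probability densities in \eqref{eq:markov} converge pointwise. Their limit is a probability density by \eqref{eq:harm}, so Scheff\'e's lemma applies.
\end{proof}

\subsection{The condensation regime}

Assume now that the tilted walk drifts to $-\infty$. Then $\Q[\tau_0]$ is finite, see \cite[Section XII.2]{fe}. The mean number of ladder steps needed to go below $-y$ is $V(y)$, so Wald's identity gives:
\begin{equation}\label{eq:wald}
\Q[\tau_y]=V(y)\,\Q[\tau_0].
\end{equation}
We define a process $X$ with values in $[0,+\infty]$ as follows.
\begin{itemize}
\item Sample $S$ under the biased probability $\tau_x\,d\Q/\Q[\tau_x]$.
\item Given $S$, choose $\zeta$ uniformly in $\{1,\ldots,\tau_x\}$.
\item Set $X_j=x+S_j$ for $j<\zeta$, and $X_j=+\infty$ for $j\geq\zeta$.
\end{itemize}

\begin{prop}\label{prop:cond}
In the condensation regime, under $\P(\cdot\,|\,\tau_x=n)$, the vector $\mathbf S_k$ converges in distribution in $[0,+\infty]^{k+1}$ to $(X_j,\,0\leq j\leq k)$.
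\end{prop}

\begin{proof}
Let $F$ be a continuous function on $[0,+\infty]^{k+1}$ which vanishes when its last argument exceeds some $L\geq1$. By \eqref{eq:f<r} and Lemma \ref{lem:harnack}, the ratio in \eqref{eq:markov} is bounded on $\{0\leq x+S_k\leq L\}$, uniformly in large $n$. Dominated convergence and \eqref{eq:wald} give:
\begin{align*}
\lim_{n\to\infty}\E[F(\mathbf S_k)\,|\,\tau_x=n]
&=\frac{\Q[F(\mathbf S_k)\,V(x+S_k);\ \tau_x>k]}{V(x)}\\
&=\frac{\Q[F(\mathbf S_k)\,(\tau_x-k);\ \tau_x>k]}{\Q[\tau_x]}\cdot
\end{align*}
The last expression is the expectation of $F(X_0,\ldots,X_k)$.

The space $[0,+\infty]^{k+1}$ is compact. We have shown that every limit point agrees with the distribution of $X$ on the set where the last coordinate is finite, and this holds for every $k$. In particular, under a limit point, a finite coordinate is never preceded by an infinite one. Splitting according to the last finite coordinate, we see that the limit point is the distribution of $X$.
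\end{proof}

\begin{rem}
If $\tau_x$ is a.s.\ finite, then $\P(\cdot\,|\,\tau_x>n)$ is a mixture of the probabilities $\P(\cdot\,|\,\tau_x=N)$ with $N>n$. Propositions \ref{prop:regular} and \ref{prop:cond} therefore also hold for this conditioning. Otherwise, $\P(\cdot\,|\,\tau_x>n)$ converges to $\P(\cdot\,|\,\tau_x=\infty)$. So the walk conditioned to stay non-negative up to time $n$ has a local limit in all cases.
\end{rem}

\section{A ladder epoch which is not locally subexponential}\label{sec:example}

Let $T=\tau_0$ and let $T'$ be an independent copy of $T$. For an oscillating walk, Theorem \ref{th:main} gives $\P(T=n+1)/\P(T=n)\to1$. Local subexponentiality would require in addition that $\P(T+T'=n)/\P(T=n)\to2$.

\begin{prop}\label{prop:example}
There is an aperiodic oscillating random walk on $\Z$ such that
\[
\limsup_{n\to\infty}\frac{\P(T+T'=n)}{\P(T=n)}=+\infty.
\]
\end{prop}

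\begin{proof}
We construct centered, finitely supported distributions $\mu_j$, starting from the uniform distribution $\mu_1$ on $\{-1,0,1\}$. Suppose that $\mu_j$ is given. Let $q_i$ be the probability that $T>i$ under $\mu_j$. It is bounded above and below by constant multiples of $(i+1)^{-1/2}$, see \cite[Section XII.7]{fe}.

Fix a small $p>0$. For $n\geq2$, take an integer $K$ larger than $n$ times the largest step of $\mu_j$, and consider the step distribution $\nu=(1-p)\mu_j+p\,\delta_{-K}$. Up to time $n$, a step equal to $-K$ ends the excursion. Under $\nu$ we thus have, for $1\leq i\leq n$:
\[
p(1-p)^{i-1}q_{i-1}\leq\P(T=i)\leq(1-p)^{i-1}q_{i-1}.
\]
It follows that
\[
\frac{\P(T+T'=n)}{\P(T=n)}\geq\frac{p^2}{q_{n-1}}\sum_{i=1}^{n-1}q_{i-1}\,q_{n-i-1}\geq c\,p^2\sqrt n,
\]
where $c$ depends only on $\mu_j$. We choose $n=n_j\geq j$ such that this ratio is larger than $j$.

We then set $\mu_{j+1}=(1-p')\nu+p'\delta_{K'}$ with $p'=pK/(K'+pK)$, which is centered. We take the integer $K'$ so large that $p'\leq p$ and that the ratio at $n_j$ is still larger than $j$. The walk with steps $\mu_{j+1}$ oscillates. So there is a time $m_j$ before which, with probability larger than $1-1/j$, it goes both above $j$ and below $-j$.

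These two strict inequalities involve finitely many steps. They therefore remain true in a neighbourhood of $\mu_{j+1}$ for the total variation distance. If the successive values of $p$ decrease fast enough, $\mu_j$ converges to a distribution $\mu$ which charges $-1$, $0$ and $1$ and belongs to all these neighbourhoods. This distribution has the required properties.
\end{proof}

\end{document}
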